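\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\rx}{\R\langle x\rangle}
\newcommand{\rxh}{\rx_{\sa}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

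\title[Sharp tracial Positivstellens\"atze]{Sharp Positivstellens\"atze for globally trace-positive polynomials and the limits of rational denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep, Scheiderer and Vol\v ci\v c proved that the globally trace-positive noncommutative polynomials form the closure of a cone $\cK$ of sums of hermitian squares and commutators with denominators $1+x_j^2$. This paper replaces the closure by one explicit perturbation of optimal degree. For a trace-positive $f$ of degree at most $2d$, the polynomial $f+\ve(1+\sum_jx_j^{2d})$ lies in $\cK$ for all $\ve>0$ exactly when the degree $2d$ part of $f$ is a sum of hermitian squares and commutators of polynomials. The same condition is necessary if arbitrary noncommutative rational functions are allowed. Consequently, the tracial version of Hilbert's 17th problem has explicit, strictly positive counterexamples in two variables.

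The weights that yield denominator-free certificates are characterized by the divergence of a logarithmic integral. As applications, a truncated tracial Haviland theorem is obtained, and the tracial moment problem is solved under the full Carleman condition.
\end{abstract}

\maketitle

\section{Introduction}

Many trace inequalities in operator theory and mathematical physics hold regardless of the dimension and of the norms of the operators. The simplest way to prove one is to write the difference of its two sides as a sum of hermitian squares and commutators. This paper determines how far that method reaches when denominators and small perturbations are permitted.

Let $\rx$ be the real free algebra on self-adjoint variables $x=(x_1,\dots,x_n)$, and let $\rxh$ be its self-adjoint part. A noncommutative (nc) polynomial $f\in\rxh$ is {\bf trace-positive} if $\tau(f(X))\ge0$ for every tracial von Neumann algebra $(\cF,\tau)$ and every $X\in\cF_\sa^n$. Write $\Theta\subseteq\cK\subseteq\cR$ for the cones of those $f\in\rxh$ that are sums of hermitian squares and commutators in, respectively, the algebras
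$$\rx\ \subset\ \cA=\R\langle x_1,\dots,x_n,(1+x_1^2)^{-1},\dots,(1+x_n^2)^{-1}\rangle\ \subset\ \U,$$
where $\U$ is the free skew field.

For commuting variables, denominators are very effective. Every nonnegative polynomial is a sum of squares of rational functions by Artin's theorem, and after a small perturbation the powers of one fixed denominator suffice \cite{Rez,PV,Mar}. In the tracial setting, Klep and Schweighofer \cite{KS} gave a Positivstellensatz on bounded domains, and Quarez \cite{Qua} found a rational certificate for an nc Motzkin polynomial. The global theory is due to Klep, Scheiderer and Vol\v ci\v c \cite[Theorems 6.1 and 7.2]{KSV}. They showed that trace positivity of $f$ is equivalent to each of the following:
\begin{itemize}
\item $f$ lies in the closure of $\cK$ in the finest locally convex topology;
\item for every $\ve>0$ there is an $r$ with $f+\ve\sum_j\sum_{k\le r}x_j^{2k}/k!\in\Theta$.
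\end{itemize}
Neither statement bounds the degree of the approximating polynomials. In \cite[Remark 6.11]{KSV} it is left open whether every trace-positive $f$ admits a single $g$ with $f+\ve g\in\cK$ for all $\ve>0$.

On the negative side, Mehta, Slofstra and Zhao \cite{MSZ} proved that trace positivity is coRE-hard for sufficiently many variables. They inferred, without exhibiting one, that some trace-positive polynomial lies outside $\cR$. Analogs of Artin's theorem also fail for polynomials in moments \cite{KMV} and in power sums \cite{DS}, where products of traces are present.

\subsection{Main results}

Let $f_m$ denote the homogeneous part of degree $m$ of $f$, and for $d\ge1$ put
$$\omega_d=1+x_1^{2d}+\dots+x_n^{2d}.$$

\begin{thmA}\label{t:a}
For $f\in\rxh$ of degree at most $2d$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $f$ is trace-positive and $f_{2d}\in\Theta$;
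\item $f+\ve\omega_d\in\cK$ for all $\ve>0$;
\item $f$ is trace-positive and $f+\ve\omega_d\in\cR$ for all $\ve>0$.
\end{enumerate}
In particular, if $2d>\deg f$, then {\rm(ii)} is equivalent to trace positivity of $f$.
\end{thmA}

The proof is in Section \ref{s:pos}. The last assertion answers the question from \cite{KSV}, with a $g$ that depends only on $\deg f$. The equivalence of (ii) and (iii) says that no other denominators would do better. It rests on the next result, which has no commutative counterpart.

\begin{thmA}\label{t:b}
If $f\in\cR$ has degree at most $2d$, then $f_{2d}\in\Theta$. In particular, a homogeneous polynomial of degree $2d$ belongs to $\cR$ if and only if it belongs to $\Theta$.
\end{thmA}

Theorem \ref{t:b} is proved in Section \ref{s:rat}. For every $n\ge2$ it yields an explicit trace-positive $f$ of some degree $2d$ such that $f+\ve\omega_d\notin\cR$ for all small $\ve\ge0$ (Example \ref{ex:h17}). Thus the inequality $2d>\deg f$ in Theorem \ref{t:a} cannot be relaxed.

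We turn to certificates without denominators. A {\bf weight} is an entire function $W(t)=\sum_{k\ge0}c_kt^{2k}$ with $c_0>0$ and all $c_k\ge0$. Its truncations are $W^{[r]}(t)=\sum_{k\le r}c_kt^{2k}$.

\begin{thmA}\label{t:c}
For $n\ge2$ and weights $W_1,\dots,W_n$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item for every trace-positive $f$ and every $\ve>0$ there is an $r$ such that
$$f+\ve\sum_{j=1}^nW_j^{[r]}(x_j)\in\Theta;$$
\item $\displaystyle\int_\R\frac{\log W_j(t)}{1+t^2}\,dt=\infty$ for $j=1,\dots,n$.
\end{enumerate}
\end{thmA}

See Section \ref{s:free} for the proof. Since weights are entire, any $f$ with such certificates for all $\ve>0$ is trace-positive. The case $W_j=\exp(t^2)$ of (i) is \cite[Theorem 7.2]{KSV}, the tracial form of a theorem of Lasserre \cite{Las}. For commutative polynomials, Klep, Magron and Sch\"otz \cite[Section 1.1]{KMS} allow coefficients $1/(k!)^s$ with $s\le2$, and leave open whether $2$ is maximal. It is, in both settings (Example \ref{ex:s}).

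Our last result concerns moments. A tuple $X$ of self-adjoint operators affiliated with $(\cF,\tau)$ {\it represents} a functional $\varphi$ if $\varphi(p)=\tau(p(X))$ on the domain of $\varphi$.

\begin{thmA}\label{t:d}
\begin{enumerate}[\rm(a)]
\item Let $\varphi$ be a linear functional on the self-adjoint polynomials of degree at most $2d-1$, with $\varphi(1)=1$. Then $\varphi$ is represented by a tuple in some $L^{2d}(\cF,\tau)$ if and only if it has a linear extension to degree $2d$ that is nonnegative on the elements of $\cK$ of degree at most $2d$.
\item Let $\varphi:\rxh\to\R$ be linear and nonnegative on $\Theta$, with $\varphi(1)=1$. If
$$\sum_{k\ge1}\varphi(x_j^{2k})^{-1/(2k)}=\infty\qquad(j=1,\dots,n),$$
then $\varphi$ is represented by a tuple in some $\bigcap_{p<\infty}L^p(\cF,\tau)$.
\end{enumerate}
\end{thmA}

Part (a) is a truncated form of the tracial Haviland theorem \cite[Theorem 4.2]{KSV}, in the spirit of \cite{CF}. Part (b) extends \cite[Theorem 7.1]{KSV}, which assumes $\varphi(x_j^{2k})\le(2k)!M^k$. Both are proved in Section \ref{s:mom}.

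\section{Preliminaries}

This section fixes conventions and states the results on operators and rational functions that we quote.

\subsection{Tracial von Neumann algebras}

Traces are faithful normal tracial states, and preduals are separable. For the spaces $L^p(\cF,\tau)$ and H\"older's inequality see \cite{Nel}. Given a real unital $*$-algebra $\cB$, let $\Sigma^2\cB$ be the set of sums of elements $b^*b$, and let $[\cB,\cB]$ be the span of the commutators. Since $\cA$ can be evaluated at every bounded self-adjoint tuple, all elements of $\cK$ are trace-positive.

\begin{thm}[{\cite[Corollary 6.3, Theorems 6.1 and 4.2]{KSV}}]\label{t:known}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $f$ is trace-positive and $\ve,R>0$, then
$$f+\ve\in\Sigma^2\rx+[\rx,\rx]+\sum_j(R-x_j^2)\cdot\Sigma^2\rx.$$
\item If $f$ is trace-positive and $\deg f\le2d$, then $\tau(f(X))\ge0$ for all $X\in L^{2d}(\cF,\tau)_\sa^n$.
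\item A linear functional on $\rxh$ that is nonnegative on $\cK$ and maps $1$ to $1$ is represented by a tuple in some $\bigcap_{p<\infty}L^p(\cF,\tau)$.
\end{enumerate}
\end{thm}

Part (a) originates in \cite[Theorem 3.12]{KS}.

\subsection{Noncommutative rational functions}\label{ss:rat}

A {\it rational expression} is formed from real scalars and the $x_j$ by sums, products and inverses. It is {\it defined} at a tuple in a unital real algebra if every inverse it calls for exists in that algebra. We use two standard properties of $\U$; see \cite{Ami,KVV} and \cite[Chapter 7]{Coh}.
\begin{enumerate}
\item[(U1)] An expression is defined at $x\in\U^n$ if and only if it is defined at some tuple of matrices. Its value in $\U$ is zero if and only if it vanishes at all matrix tuples where it is defined. Every element of $\U$ is the value of an expression.
\item[(U2)] A homomorphism from $\rx$ to a ring extends to $\U$ if it inverts every square matrix over $\rx$ that is invertible over $\U$.
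\end{enumerate}
Hermitian tuples are Zariski dense in $\Mat_k(\C)^n$, and $\Mat_k(\C)$ is a real $*$-subalgebra of $\Mat_{2k}(\R)$. So finitely many expressions defined at $x\in\U^n$ are all defined at a common tuple of real symmetric matrices: apply (U1) to their sum. The expression $r^*$ is obtained from $r$ by reversing all products.

The algebra $\cA$ is the free product of $n$ copies of $\R[t,(1+t^2)^{-1}]$ \cite[Section 2.2]{KSV}. We often use that an element of $\R[t]$ or of $\R[t,(1+t^2)^{-1}]$ that is nonnegative on $\R$ is a sum of squares in the same ring.

\section{Sums of hermitian squares and an algebraic H\"older inequality}

In this section we set up a way of estimating products by sums of squares. For elements $a,b$ of a real unital $*$-algebra $\cB$, write
$$a\preceq b\iff b-a\in\Sigma^2\cB+[\cB,\cB]+\{c\in\cB: c^*=-c\}.$$
This preorder is preserved by $*$-homomorphisms. If $a=a^*\succeq0$, then symmetrizing gives $a\in\Sigma^2\cB+[\cB,\cB]$. Let $\Tr:\Mat_N(\cB)\to\cB$ be the sum of the diagonal entries. Since
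\begin{equation}\label{e:Tr}
\Tr(A^*A)=\sum_{k,l}A_{kl}^*A_{kl},\qquad \Tr[A,B]=\sum_{k,l}[A_{kl},B_{lk}],
\end{equation}
the map $\Tr$ preserves sums of hermitian squares and commutators.

The first lemma is known \cite[Proposition 1.58]{BKP}; we recall the argument.

\begin{lem}\label{l:closed}
The elements of $\Theta$ of degree at most $2d$ form a closed cone.
\end{lem}

\begin{proof}
A nonzero sum of hermitian squares has positive trace at some symmetric matrix tuple, so it is not a sum of commutators. The space $[\rx,\rx]$ is graded, so an element of $\Theta$ of degree at most $2d$ involves only squares of polynomials of degree at most $d$. Consider the linear map sending a matrix $G$, indexed by words of length at most $d$, to the class of $\sum G_{uv}u^*v$ modulo commutators. Its kernel contains no nonzero positive semidefinite matrix. Hence it maps the positive semidefinite cone onto a closed set.
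\end{proof}

The proof of the next lemma is the chessboard argument from reflection positivity \cite{FILS}. A related H\"older inequality with larger exponents appears in \cite{Had}.

\begin{lem}\label{l:holder}
Let $a_1,\dots,a_{2d}\in\cB$ be self-adjoint. For every index $i$ and every $\delta>0$,
$$\pm a_1\cdots a_{2d}\preceq\delta^{1-2d}a_i^{2d}+\delta\sum_{k\ne i}a_k^{2d}.$$
\end{lem}

\begin{proof}
After rescaling the $a_k$ we may take $\delta=1$, and we may assume that they are the generators of a free algebra. By Lemma \ref{l:closed}, the cone of all $p\succeq0$ of degree at most $2d$ is closed. So it suffices to show $|L(a_1\cdots a_{2d})|\le\sum_kL(a_k^{2d})$ for each linear functional $L$ that is nonnegative on this cone. Such an $L$ is invariant under rotation and reversal of words.

Let $\mu$ be the maximum of $|L(w)|$ over words of length $2d$, and assume $\mu>0$. Among the maximizers choose $w$ with the longest block of equal consecutive letters, say of length $k$. Suppose $k<2d$. After a rotation, $w=uv$, where $u,v$ have length $d$ and $u$ ends in $\min(k,d)$ equal letters. The Cauchy--Schwarz inequality gives $\mu^2\le L(uu^*)L(v^*v)$, which forces $L(uu^*)=\mu$. But $uu^*$ contains a block of length $2\min(k,d)>k$, a contradiction. So $w$ is a power of one letter, and the claim follows.
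\end{proof}

\section{Rational certificates and the leading form}\label{s:rat}

This section proves Theorem \ref{t:b}. We first make the certificate homogeneous. We then substitute matrices of linear polynomials for the variables, chosen so that every inverse in the certificate has polynomial entries.

\subsection{Homogeneous certificates}

{\it Homogeneous expressions} are defined recursively. Scalars have degree $0$ and variables have degree $1$. A sum of two expressions of the same degree has that degree, degrees add in products, and inversion changes the sign of the degree. Let $\U_m\subset\U$ be the set of values at $x$ of homogeneous expressions of degree $m$.

\begin{lem}\label{l:hom}
Let $f\in\cR$ have degree at most $2d$. Then
\begin{equation}\label{e:hom}
f_{2d}=\sum_ir_i^*r_i+\sum_k[a_k,b_k]
\end{equation}
for finitely many $r_i\in\U_d$, $a_k\in\U_{m_k}$ and $b_k\in\U_{2d-m_k}$, where the $m_k$ are integers.
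\end{lem}

\begin{proof}
Let $\lambda$ be a central self-adjoint indeterminate. Suppose that a square matrix $A(x)$ over $\rx$ is invertible over $\U$. Then $A(\lambda x)$ is invertible over the Ore quotient field $\U(\lambda)\subset\U((\lambda^{-1}))$. Indeed, otherwise it would annihilate a vector over $\U[\lambda]$ not divisible by $\lambda-1$, and setting $\lambda=1$ would give a contradiction. By (U2), the substitution $x\mapsto\lambda x$ extends to a homomorphism
$$\U\to\U((\lambda^{-1})),\qquad r\mapsto\sum_mr^{(m)}\lambda^m.$$
It respects the involution because it does so on the generators. The series whose $m$th coefficient lies in $\U_m$ for all $m$ form a subring, and the geometric series shows that this subring is a skew field. It contains each $\lambda x_j$. Hence $r^{(m)}\in\U_m$ for all $r\in\U$.

Write $f=\sum_is_i^*s_i+\sum_k[p_k,q_k]$ in $\U$. Let $M\ge d$ be minimal such that $s_i^{(m)}=0$ for all $i$ and all $m>M$. The coefficient of $\lambda^{2M}$ gives the finite identity
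$$f_{2M}=\sum_i\big(s_i^{(M)}\big)^*s_i^{(M)}+\sum_k\sum_m\big[p_k^{(m)},q_k^{(2M-m)}\big].$$
If $M>d$, then the left side is zero and some $s_i^{(M)}$ is nonzero. Evaluate at a symmetric matrix tuple where all terms and the inverse of this $s_i^{(M)}$ are defined. The right side then has positive trace, which is impossible. So $M=d$.
\end{proof}

\subsection{Substitutions that remove denominators}

Let $\cB$ be a unital real algebra. Call $Z,Y\in\cB^n$ {\it $\ell$-linked} if there are $\ell+1$ invertible elements $T_i\in\cB$, indexed by consecutive integers, such that
\begin{equation}\label{e:link}
Z_jT_{i-1}=T_iY_j
\end{equation}
for all $j$ and all pairs $i-1,i$ of indices. Any two tuples are $0$-linked.

\begin{lem}\label{l:link}
For each homogeneous expression $r$ of degree $m$ there is an $\ell\ge|m|$ with the following property. If $Z,Y$ are linked by $T_{-\ell},\dots,T_\ell$ and $r$ is defined at $Y$, then $r$ is defined at $Z$ and $r(Z)T_0=T_mr(Y)$.
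\end{lem}

\begin{proof}
We use induction on $r$. For scalars and variables take $\ell=1$, and for a sum take the larger of the two values of $\ell$.

Let $r=r_1r_2$, where $r_i$ has degree $m_i$ and constant $\ell_i$. Take $\ell=\ell_1+\ell_2$. The hypothesis for $r_2$, followed by the hypothesis for $r_1$ with indices shifted by $m_2$, gives
$$r_1(Z)r_2(Z)T_0=r_1(Z)T_{m_2}r_2(Y)=T_{m_1+m_2}r_1(Y)r_2(Y).$$

Let $r=r_1^{-1}$, and take $\ell=2\ell_1$. Shifting indices by $-m_1$ gives $r_1(Z)=T_0r_1(Y)T_{-m_1}^{-1}$. This element is invertible, and $r(Z)T_0=T_{-m_1}r(Y)$.
\end{proof}

The next construction lengthens a link by one step.

\begin{lem}\label{l:step}
Let $v_1,\dots,v_n$ be a basis of $\R^n$, and let $A_{j\alpha}\in\Mat_k(\R)$ be invertible for $1\le j,\alpha\le n$. For $s\in\cB^n$ define a tuple $\Phi(s)$ in $\Mat_{nk}(\cB)$ by
\begin{equation}\label{e:Phi}
\Phi(s)_j=\sum_{\alpha=1}^nv_\alpha v_\alpha^{\mathsf T}\otimes A_{j\alpha}\otimes s_\alpha.
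\end{equation}
If $s,y\in\cB^n$ are $\ell$-linked tuples of invertible elements, then $\Phi(s),\Phi(y)$ are $(\ell+1)$-linked tuples of invertible elements.
\end{lem}

\begin{proof}
Put $V=(v_1\ \cdots\ v_n)\otimes I_k\otimes1$. Then
$$\Phi(s)_j=V\diag_\alpha(A_{j\alpha}\otimes s_\alpha)V^{\mathsf T}$$
is invertible, and so is $\Phi(y)_j$. Let $T_0,\dots,T_\ell$ link $s$ and $y$. The elements $T_i'=I_{nk}\otimes T_i$ commute with $V$ and $V^{\mathsf T}$, and they link $\Phi(s)$ and $\Phi(y)$. The element
$$T'_{\ell+1}=V\diag_\alpha(I_k\otimes s_\alpha T_\ell y_\alpha^{-1})V^{-1}$$
is invertible and independent of $j$, and
$$T'_{\ell+1}\Phi(y)_j=V\diag_\alpha(A_{j\alpha}\otimes s_\alpha T_\ell)V^{\mathsf T}=\Phi(s)_jT_\ell'.$$
So $T_0',\dots,T'_{\ell+1}$ is the required link.
\end{proof}

\begin{prop}\label{p:pencil}
Let $r$ be a homogeneous expression defined at $x\in\U^n$. For some $N$ there are self-adjoint $Z_1(t),\dots,Z_n(t)\in\Mat_N(\rx)$, with entries of degree at most $1$ that depend polynomially on $t\in\R$, such that:
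\begin{enumerate}[\rm(a)]
\item $Z_j(0)=Q\otimes x_j$ for all $j$, where $Q\in\Mat_N(\R)$ is a nonzero projection;
\item for all but finitely many $t$, the expression $r$ is defined at $Z(t)$ in the algebra $\Mat_N(\rx)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a tuple $B$ of real symmetric $k\times k$ matrices at which $r,x_1^{-1},\dots,x_n^{-1}$ are defined. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let $\Phi_t$ be the map \eqref{e:Phi} for
$$v_\alpha=(1-t)e_1+te_\alpha,\qquad A_{j\alpha}=(1-t)\delta_{j\alpha}I_k+tB_j.$$
These data satisfy the hypotheses of Lemma \ref{l:step} at $t=1$, hence for all but finitely many $t$. Also, $\Phi_t$ preserves self-adjointness. Put
$$s_j(t)=\begin{pmatrix}x_j&t\\t&0\end{pmatrix},\qquad\text{so that}\quad s_j(t)^{-1}=\begin{pmatrix}0&t^{-1}\\t^{-1}&-t^{-2}x_j\end{pmatrix}\in\Mat_2(\rx)\quad\text{for }t\neq0.$$
Take $\ell\ge1$ for $r$ as in Lemma \ref{l:link}, and iterate $\Phi_t$ to define
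$$Z(t)=\Phi_t^{2\ell}(s(t)),\qquad Y(t)=\Phi_t^{2\ell}(I_2,\dots,I_2).$$
Since $\Phi_0(s)_j=e_1e_1^{\mathsf T}\otimes I_k\otimes s_j$, statement (a) holds.

The tuple $Y(t)$ consists of real matrices. At $t=1$ we have $Y_j(1)=\sum_\alpha e_\alpha e_\alpha^{\mathsf T}\otimes B_j\otimes y_\alpha$ with invertible matrices $y_\alpha$. After reordering tensor factors, $Y_j(1)=B_j\otimes D$ with $D$ invertible and independent of $j$. By induction, each subexpression $q$ of $r$ is defined at this tuple, with value $q(B)\otimes D^{\deg q}$. So $r$ is defined at $Y(1)$, and therefore at $Y(t)$ for all but finitely many $t$.

By Lemma \ref{l:step}, the tuples $Z(t)$ and $Y(t)$ are $2\ell$-linked in $\Mat_N(\rx)$ for all but finitely many $t$. Now (b) follows from Lemma \ref{l:link}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:b}]
Choose homogeneous expressions for the terms in \eqref{e:hom}. Then
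$$r=f_{2d}-\sum_ir_i^*r_i-\sum_k[a_k,b_k]$$
is a homogeneous expression of degree $2d$ whose value in $\U$ is zero. Apply Proposition \ref{p:pencil} to $r$, and let $Z=Z(t)$ with $t$ as in (b).

For each matrix tuple $X$, the evaluation of $r(Z)\in\Mat_N(\rx)$ at $X$ is $r(Z(X))$, which vanishes by (U1). Hence $r(Z)=0$. As $Z$ is self-adjoint, this means
$$f_{2d}(Z)=\sum_ir_i(Z)^*r_i(Z)+\sum_k[a_k(Z),b_k(Z)],$$
where all the matrices have polynomial entries. By \eqref{e:Tr}, we get $\Tr f_{2d}(Z(t))\in\Theta$ for all but finitely many $t$. These polynomials have degree at most $2d$, and they converge to $(\operatorname{rank}Q)f_{2d}$ as $t\to0$. So $f_{2d}\in\Theta$ by Lemma \ref{l:closed}.
\end{proof}

\subsection{Counterexamples to the tracial Hilbert's 17th problem}

\begin{exa}\label{ex:h17}
Suppose $f\notin\Theta$ is trace-positive and homogeneous of degree $2d$. By Lemma \ref{l:closed} and Theorem \ref{t:b}, $f+\ve\omega_d\notin\cR$ for all small $\ve\ge0$. For $n\ge3$ one can take the sextic
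$$h=x_2^2x_1^2x_2^2+x_1^2x_2^2x_1^2+x_3^6-3x_1x_2x_3^2x_2x_1,$$
which is trace-positive by \cite[Proposition 6.8]{KSV}. Its commutative image is the Motzkin form $H(t_1,t_2,t_3)$, which is not a sum of squares. So $h\notin\Theta$.

For $n=2$, let $G_1,G_2,G_3$ be the matrices of the permutations $(12)(34)$, $(13)(24)$, $(14)(23)$. They are commuting symmetric involutions whose supports partition the off-diagonal positions. Let $(\beta_1,\dots,\beta_4)=(1,2,8,128)$. The six numbers $\beta_k/\beta_l+\beta_l/\beta_k$ with $k<l$ are distinct. By interpolation there are polynomials $\pi_1,\pi_2,\pi_3$ of degree at most $5$ for which the symmetric forms
$$P_j(u,v)=(uv)^5\pi_j(u/v+v/u)=\sum_{i=0}^{10}c_{ji}u^iv^{10-i}$$
satisfy $P_j(\beta_k,\beta_l)=(G_j)_{kl}$ for $k\ne l$. Put
$$p_j=\sum_{i=0}^{10}c_{ji}x_2^ix_1x_2^{10-i},\qquad f=h(p_1,p_2,p_3).$$
The $p_j$ are self-adjoint, so $f$ is trace-positive and homogeneous of degree $66$. Substitute $x_1=\sum_jt_jG_j$ and $x_2=\diag(\beta_1,\dots,\beta_4)$. Then $p_j$ becomes $t_jG_j$, and $\Tr f$ becomes $4H$. By \eqref{e:Tr}, $f\notin\Theta$.
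\end{exa}

\section{A Positivstellensatz of optimal degree}\label{s:pos}

In this section we prove Theorem \ref{t:a}. Each variable is split into a bounded part, a middle part and a tail. Trace positivity handles the bounded parts, the hypothesis on $f_{2d}$ handles the tails, and the middle parts are removed by averaging over many splittings.

Fix $d$ and write $\omega=\omega_d$. Until the end of the proof of Theorem \ref{t:a}, the preorder $\preceq$ is that of $\cA$. Call $a\in\cA$ {\it dominated} if $a=g(x_j)$ for some $j$ and some $g\in\R[t,(1+t^2)^{-1}]$ with $|g(t)|\le\max(1,|t|)$ on $\R$. In that case $a^{2d}\preceq\omega$. If $w$ is a product of $2d$ dominated elements and $a$ is one of the factors, then Lemma \ref{l:holder} gives
\begin{equation}\label{e:dom}
\pm w\preceq2d\,\omega,\qquad\pm w\preceq2d\delta\,\omega+\delta^{1-2d}a^{2d}\quad(\delta>0).
\end{equation}
Let $c(t)=t^2/(1+t^2)$. For integers $1\le l<m$ write $x_j=y_j+u_j+z_j$, where
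\begin{equation}\label{e:split}
y_j=x_j\big(1-c(x_j)^{2l}\big),\qquad u_j=x_j\big(c(x_j)^{2l}-c(x_j)^{2m}\big),\qquad z_j=x_jc(x_j)^{2m}.
\end{equation}
These elements are dominated. Moreover $|t|(1-c(t)^{2l})\le2l|t|/(1+t^2)\le l$, so
\begin{equation}\label{e:bdd}
l^2-y_j^2\in\Sigma^2\cA.
\end{equation}

\begin{lem}\label{l:mixed}
Given $\delta>0$ and $l\ge1$, the following holds for all large $m$. Let $w$ be a product of $2d$ factors from $\{1,y_1,\dots,y_n\}\cup\{z_1,\dots,z_n\}$, with at least one factor from each of the two sets. Then $\pm w\preceq\delta\omega$.
\end{lem}

\begin{proof}
Rotating $w$ changes it by a commutator. So we may assume that $w=bz_jw'$, where $b\in\{1,y_1,\dots,y_n\}$ and $w'$ has $2d-2$ factors. The element $z_j$ is the product of the dominated elements $c(x_j)^m$ and $x_jc(x_j)^m$. Hence $w=bPQ$, where each of $P,Q$ is a product of $d$ dominated elements, and the first factor of $P$ is $c(x_j)^m$.

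Put $\lambda=2d/\delta$, and expand $gg^*\succeq0$ for $g=\lambda^{1/2}bP\mp\lambda^{-1/2}Q^*$. Together with \eqref{e:bdd} and \eqref{e:dom}, this gives
$$\pm2w\preceq\lambda P^*b^2P+\lambda^{-1}Q^*Q\preceq\lambda l^2P^*P+\delta\omega.$$
Let $\kappa_m=\sup_{t\in\R}c(t)^{2dm}/(1+t^{2d})$, and note that $\kappa_m\to0$ as $m\to\infty$. By \eqref{e:dom},
$$P^*P\preceq\big(2d\eta+\eta^{1-2d}\kappa_m\big)\omega\qquad\text{for every }\eta>0.$$
Choosing first $\eta$ small and then $m$ large, we obtain $\lambda l^2P^*P\preceq\delta\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:a}]
(ii)$\Rightarrow$(iii) We have $\cK\subseteq\cR$, and elements of $\cK$ are trace-positive. Let $\ve\to0$.

(iii)$\Rightarrow$(i) Theorem \ref{t:b} gives $f_{2d}+\ve\sum_jx_j^{2d}\in\Theta$ for all $\ve>0$. Apply Lemma \ref{l:closed}.

(i)$\Rightarrow$(ii) Substitute $x=y+u+z$ in $f$, expand, and pad the short words with factors $1$. This gives
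$$f=f(y)+f_{2d}(z)+\sum_\nu\gamma_\nu w_\nu,$$
with finitely many real coefficients $\gamma_\nu$ that do not depend on $l,m$. Each $w_\nu$ is a product of $2d$ factors among $1,y_j,u_j,z_j$. It either contains some $u_j$ or is of the kind treated in Lemma \ref{l:mixed}. Put $\Gamma=\sum_\nu|\gamma_\nu|$, and fix $\delta>0$.

Since $f_{2d}\in\Theta$, we have $f_{2d}(z)\succeq0$. Next, apply Theorem \ref{t:known}(a) with $R=l^2$ and substitute $y$ for $x$. Modulo commutators, $(l^2-y_j^2)s^*s$ equals $s(l^2-y_j^2)s^*$, which lies in $\Sigma^2\cA$ by \eqref{e:bdd}. Thus $f(y)\succeq-\delta\succeq-\delta\omega$. We estimate the products $w_\nu$ that contain some $u_j$ by \eqref{e:dom}, and the others by Lemma \ref{l:mixed}. It follows that for each $l$ and all large $m$,
\begin{equation}\label{e:one}
f+(2d\Gamma+1)\delta\omega+\Gamma\delta^{1-2d}\sum_ju_j^{2d}\succeq0.
\end{equation}

Given $N$, choose $1=l_0<l_1<\dots<l_N$ so that \eqref{e:one} holds for each pair $(l,m)=(l_{i-1},l_i)$. For real $t$, the numbers $c(t)^{2l_{i-1}}-c(t)^{2l_i}$ are nonnegative and have sum at most $1$. So their $2d$th powers also have sum at most $1$, and the $N$ corresponding elements $u_j^{2d}$ have sum $\preceq x_j^{2d}$. Averaging the $N$ instances of \eqref{e:one} gives
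$$f+\Big((2d\Gamma+1)\delta+\frac{\Gamma\delta^{1-2d}}N\Big)\omega\succeq0.$$
Take $\delta$ small and then $N$ large to obtain $f+\ve\omega\succeq0$. This polynomial is self-adjoint, so it lies in $\cK$.
\end{proof}

Under strict hypotheses no perturbation is needed.

\begin{cor}
Let $f\in\rxh$ have degree $2d$. Suppose that for some $\gamma>0$ the polynomial $f-\gamma$ is trace-positive and $f_{2d}-\gamma\sum_jx_j^{2d}\in\Theta$. Then $f\in\cK$.
\end{cor}

\begin{proof}
Pad the words of $f-f_{2d}$ with factors $1$, and apply Lemma \ref{l:holder} with $a_i=1$ and $\delta$ small. This shows that $f-\frac\gamma2\omega_d+C$ is trace-positive for some $C>0$. Put $s=\gamma/(\gamma+C)$. Then
$$f-\tfrac{s\gamma}2\omega_d=(1-s)(f-\gamma)+s\big(f-\tfrac\gamma2\omega_d+C\big)$$
satisfies Theorem \ref{t:a}(i). Take $\ve=s\gamma/2$ in Theorem \ref{t:a}(ii).
\end{proof}

\section{Denominator-free certificates and the logarithmic integral}\label{s:free}

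This section proves Theorem \ref{t:c}. For a weight $W$ write
$$J(W)=\int_\R\frac{\log W(t)}{1+t^2}\,dt.$$

\subsection{Divergent integrals}

We use the classical solution of Bernstein's approximation problem for regular weights, due to Izumi--Kawata and Carleson; see \cite{Car} and \cite[Chapter VI]{Koo}.

\begin{thm}\label{t:bern}
Let $U:\R\to(0,\infty)$ be even and continuous, and suppose that it grows faster than every polynomial. Assume that $\log U(t)$ is a convex function of $\log t$ for $t>0$, and that $\int_\R\log U(t)(1+t^2)^{-1}dt=\infty$. Then for each bounded continuous $g:\R\to\R$ and each $\eta>0$ there is a $q\in\R[t]$ with $|g-q|\le\eta U$ on $\R$.
\end{thm}

A weight $W$ with $J(W)=\infty$ is not a polynomial. Since its coefficients are nonnegative, Theorem \ref{t:bern} applies to $U=W^\theta$ for every $\theta>0$.

\begin{proof}[Proof of Theorem \ref{t:c}, {\rm(ii)$\Rightarrow$(i)}]
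Fix $d$ with $2d>\deg f$, and choose $\delta>0$ such that $\delta(1+t^{2d})\le\frac\ve3W_j(t)$ for all $t$ and $j$. By Theorem \ref{t:a}, $f+\delta\omega_d\in\cK$.

The algebra $\cA$ is the quotient of the free algebra on self-adjoint variables $x_j,y_j$ by the ideal $I$ generated by all $1-(1+x_j^2)y_j$ and $1-y_j(1+x_j^2)$. So in this free algebra $f+\delta\omega_d\succeq E$ for some $E\in I$. Substitute $y_j=q_j(x_j)$ with $q_j\in\R[t]$, and put $e_j=1-(1+t^2)q_j$. After padding with factors $1$, the element $E$ becomes a linear combination of products of $2m$ factors. In each product one factor is some $e_j(x_j)$, and the others are among $1,x_i,q_i(x_i)$. Neither $m$ nor the coefficients depend on the $q_j$.

For $0<\eta\le1$, use Theorem \ref{t:bern} to choose $q_j$ with
$$\big|q_j(t)-(1+t^2)^{-1}\big|\le\eta W_j(t)^{1/(4m)}.$$
Then $|e_j/\eta|\le(1+t^2)W_j^{1/(4m)}$. So the $2m$th powers of $1$, $t$, $q_j$ and $e_j/\eta$ are at most $CW_j$ on $\R$, with $C$ independent of $\eta$. Write $e_j=\eta\cdot(e_j/\eta)$ and apply Lemma \ref{l:holder}, with parameter $1$, to each product. We obtain
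$$f+\delta\omega_d+\eta\sum_jg_j(x_j)\succeq0\quad\text{in }\rx,$$
where $g_j\in\R[t]$ satisfies $g_j\le C'W_j$ with $C'$ independent of $\eta$.

Fix $\eta$ with $\eta C'\le\ve/3$, and put $h_j=\delta(1+t^{2d})+\eta g_j$. Then $f+\sum_jh_j(x_j)\in\Theta$ and $h_j\le\frac23\ve W_j$. Some truncation of $W_j$ has larger degree than $h_j$. So for all large $r$, the inequality $h_j\le\ve W_j^{[r]}$ holds outside a fixed compact interval. It also holds on that interval for large $r$, by uniform convergence. Thus $\ve W_j^{[r]}-h_j$ is a sum of squares in $\R[t]$, which proves (i).
\end{proof}

\subsection{Convergent integrals}

The converse rests on a commutative statement. Its proof adapts the Poisson integral estimate that underlies the necessity part of Bernstein's problem \cite[Chapter VI]{Koo}.

\begin{prop}\label{p:conv}
Let $W$ be a weight with $J(W)<\infty$, and let $F\in\R[t_1,\dots,t_k]$. Suppose that for every $\ve>0$ there is a polynomial $g$ with $0\le g\le\ve\prod_jW(t_j)$ on $\R^k$ such that $F+g$ is a sum of squares. Then $F$ is a sum of squares.
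\end{prop}

\begin{proof}
For $0<\ve\le1$ choose a vector $p_\ve=\sum_\alpha p_{\ve,\alpha}t^\alpha$ of real polynomials with
$$F\le\|p_\ve\|^2\le F+\ve^k\prod_jW(t_j)\quad\text{on }\R^k.$$
Choose $C\ge1$ and $D\in\N$ with $F\le C\prod_j(1+t_j^2)^D$, and put $G_\ve(t)=(1+t^2)^D+\ve W(t)$. Then $\|p_\ve\|^2\le C\prod_jG_\ve(t_j)$ on $\R^k$. Define
$$u_\ve(z)=\frac1\pi\int_\R\frac{|\operatorname{Im}z|}{|t-z|^2}\log G_\ve(t)\,dt\quad(z\notin\R),\qquad u_\ve=\log G_\ve\ \text{ on }\R.$$
Since $J(W)<\infty$, the function $u_\ve$ is finite and continuous on $\C$. As $\ve\downarrow0$ it decreases to the Poisson integral of $D\log(1+t^2)$, which is at most $2D\log(1+|z|)$.

For $q\in\C[t]$, the value $\log|q(z)|$ is at most the Poisson integral of $\log|q|$, as one checks on linear factors. Apply this to the inner products of $p_\ve$ with complex unit vectors, one variable at a time. The result is
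$$\|p_\ve(z)\|^2\le C\prod_je^{u_\ve(z_j)}\qquad(z\in\C^k).$$
Integrate over the torus $|z_1|=\dots=|z_k|=\rho$ with $\rho\ge2$. Parseval's identity and dominated convergence give
$$\limsup_{\ve\to0}\sum_{|\alpha|>Dk}4^{|\alpha|}\|p_{\ve,\alpha}\|^2\le C(2/\rho)^{2Dk+2}(1+\rho)^{2Dk}.$$
Letting $\rho\to\infty$ shows that the left side is zero. Let $\tilde p_\ve$ be the part of $p_\ve$ of degree at most $Dk$. By the Cauchy--Schwarz inequality, $\|p_\ve-\tilde p_\ve\|\to0$ uniformly on $[-1,1]^k$. Hence $\|\tilde p_\ve\|^2\to F$ uniformly on this cube. The sums of squares of degree at most $2Dk$ form a closed cone, so $F$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:c}, {\rm(i)$\Rightarrow$(ii)}]
Suppose that (i) holds and, say, $J(W_1)<\infty$. The polynomial
$$m(x_1,x_2)=x_2x_1^4x_2+x_2^2x_1^2x_2^2-3x_2x_1^2x_2+1$$
is trace-positive \cite[Example 3.2]{KSV}. Hence so is $f=m(x_1,x_2x_1x_2)$. The commutative image of $m$ is the Motzkin polynomial $M(t_1,t_2)=M(t_2,t_1)$, which is not a sum of squares. Consider the substitution
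\begin{equation}\label{e:flip}
X_1=\begin{pmatrix}t_1&0\\0&t_2\end{pmatrix},\qquad X_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad X_j=0\quad(j>2).
\end{equation}
Then $\Tr f(X)=2M$, and
$$0\le\sum_j\Tr W_j^{[r]}(X_j)\le CW_1(t_1)W_1(t_2)$$
with $C$ independent of $r$. By (i) and \eqref{e:Tr}, Proposition \ref{p:conv} applies to $F=2M$ and $W=W_1$. So $M$ is a sum of squares, a contradiction.
\end{proof}

\begin{exa}\label{ex:s}
Let $W(t)=\sum_kt^{2k}/(k!)^s$ with $s>0$. If $s\le2$, then $W(t)\ge\cosh t$, so $J(W)=\infty$. If $s>2$, then $W(t)\le\exp(s|t|^{2/s})$, so $J(W)<\infty$. Thus for $n\ge2$, the coefficients $1/k!$ in \cite[Theorem 7.2]{KSV} can be replaced by $1/(k!)^s$ if and only if $s\le2$.

For $s>2$, Proposition \ref{p:conv} also shows that the commutative Motzkin polynomial has no such certificates for small $\ve$. This holds for the truncations of $W(t_1)+W(t_2)$ and for those of $W(\|t\|)$, because $W(\|t\|)\le W(\sqrt2t_1)W(\sqrt2t_2)$. So the exponent $2$ in \cite{KMS} is maximal.
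\end{exa}

\section{Truncated and full tracial moment problems}\label{s:mom}

We finish by deriving Theorem \ref{t:d} from Theorems \ref{t:a} and \ref{t:c}.

\begin{proof}[Proof of Theorem \ref{t:d}{\rm(a)}]
Necessity follows from Theorem \ref{t:known}(b). For sufficiency, denote the extension again by $\varphi$, and put $s_0=\varphi(\omega_d)$.

\emph{Step 1: Approximation by bounded tuples.}
Let $E$ be the space of self-adjoint polynomials of degree at most $2d-1$. For a bounded self-adjoint tuple $X$, let $\varphi_X$ be the functional $p\mapsto\tau(p(X))$ on $E$. The set $S$ of all pairs $(\varphi_X,s)$ with $s\ge\tau(\omega_d(X))$ is convex, as one sees by taking direct sums.

Suppose $(\varphi|_E,s_0)\notin\overline S$. Then some affine function is nonnegative on $S$ and negative at this point. All functionals involved send $1$ to $1$, so it can be taken of the form $(\psi,s)\mapsto\psi(p)+\gamma s$ with $p\in E$. Then $\gamma\ge0$, and $p+\gamma\omega_d$ satisfies Theorem \ref{t:a}(i). Hence $\varphi(p)+(\gamma+\ve)s_0\ge0$ for all $\ve>0$, a contradiction. So there are bounded tuples $X^{(k)}$ in algebras $(\cF_k,\tau_k)$ with $\varphi_{X^{(k)}}\to\varphi|_E$ and $\tau_k(\omega_d(X^{(k)}))\le s_0+1$.

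\emph{Step 2: Passage to the limit.}
Let $A_j$ be the class of $(\arctan X_j^{(k)})_k$ in the tracial ultraproduct of the $\cF_k$ along a free ultrafilter. Let $(\cF,\tau)$ be the von Neumann algebra generated by the $A_j$. The distribution of $A_j$ is the weak limit of those of $\arctan X_j^{(k)}$ along the ultrafilter. By lower semicontinuity, the integral of $\tan^{2d}$ against it is at most $s_0+1$. So it has no mass at $\pm\pi/2$, and $X_j=\tan A_j$ belongs to $L^{2d}(\cF,\tau)$.

Let $\chi_R(t)=\max(-R,\min(t,R))$. The function $\chi_R\circ\tan$ extends continuously to $[-\pi/2,\pi/2]$, so $\chi_R(X_j)$ is the class of $(\chi_R(X_j^{(k)}))_k$. Thus the moments of the truncated tuples converge along the ultrafilter. If $Y$ is any of the operators $X_j$ or $X_j^{(k)}$, then
$$\|Y-\chi_R(Y)\|_{2d-1}^{2d-1}\le(s_0+1)/R.$$
By H\"older's inequality, truncation changes each moment of degree at most $2d-1$ by an amount that tends to $0$ as $R\to\infty$, uniformly in $k$. Therefore $X$ represents $\varphi|_E$.
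\end{proof}

\begin{proof}[Proof of Theorem \ref{t:d}{\rm(b)}]
The case $n=1$ is Hamburger's theorem, so let $n\ge2$. Fix $j$. The restriction of $\varphi$ to $\R[x_j]$ comes from a probability measure, so $a_k=\varphi(x_j^{2k})^{1/(2k)}$ is nondecreasing. Put $b_k=\max(a_k,k)$. Then $\sum_k1/b_k=\infty$ by Cauchy's condensation test, because $\sum_i2^i/a_{2^i}=\infty$ implies $\sum_i\min(2^i/a_{2^i},1)=\infty$. Define the weight
$$W_j(t)=1+\sum_{k\ge1}\Big(\frac t{2b_k}\Big)^{2k}.$$
It satisfies $\varphi(W_j^{[r]}(x_j))\le2$ for all $r$. If $t\ge2eb_k$, then $\log W_j(t)\ge2k$. Thus $\log W_j(t)\ge2\,\#\{k:2eb_k\le t\}$, and
$$\int_1^\infty\frac{\log W_j(t)}{t^2}\,dt\ge\sum_k\frac1{eb_k}=\infty.$$
By Theorem \ref{t:c}, $\varphi(f)+2n\ve\ge0$ for every trace-positive $f$ and every $\ve>0$. In particular $\varphi$ is nonnegative on $\cK$, and Theorem \ref{t:known}(c) applies.
\end{proof}

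\begin{rem}
For commuting variables, Carleman's condition in all but one variable already gives a representing measure \cite{Nus}. In Theorem \ref{t:d}(b) with $n\ge2$, no variable can be exempted. To see this, take a functional $\psi$ on $\R[t_1,t_2]$ that is nonnegative on squares, with $\psi(1)=1$ and $\psi(M)<0$. It exists because the sums of squares are closed in the finest locally convex topology. With $X$ as in \eqref{e:flip}, the functional $\varphi(p)=\frac12\psi(\Tr p(X))$ is nonnegative on $\Theta$ and satisfies $\varphi(x_j^{2k})\le1$ for $j\ge2$. But it is negative at the trace-positive polynomial $m(x_1,x_2x_1x_2)$.
\end{rem}

\end{document}
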